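\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=3cm,right=3cm,top=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\title{Local normality of currents on the line}
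\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The centrally extended group of compactly supported maps from the real line to a compact simple Lie group has many unitary representations in which translations have a positive generator. We prove that, on every bounded interval, all of them are unitarily equivalent to the vacuum representation of the loop group at the same level. We assume neither smooth vectors nor a ground state. We also show that the corresponding statement for half-lines is false. Together, these results decide Henriques' conjecture that positive energy representations of based loop groups are locally normal. The proof doubles a representation over an interval to a representation of the whole loop group on the standard form of its von Neumann algebra, using the fusion factorization of Kristel and Waldorf. A contour integral in modular theory then shows that the double has positive energy. The same argument characterizes local normality by a condition on two-point functions alone.
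\end{abstract}

\tableofcontents

\section{Introduction}

We prove that every positive energy representation of a non-abelian current group on the real line is normal on bounded intervals. Combined with a counterexample at infinity, this decides a conjecture of Henriques \cite{He19}. Let $G$ be a compact, simple, simply connected Lie group, and let
\begin{equation*}
\mathrm{U}(1)\to\wt{LG}\to LG
\end{equation*}
be the central extension of its loop group at level $k$. For $k\geq0$ there is a vacuum representation $\pi_0$. The subgroup $L_IG$ of loops supported in an interval $I$ generates a von Neumann algebra $\mathcal{A}(I)$ in $\pi_0$. Another representation is called \emph{normal on $I$} if its restriction to $\wt{L_IG}$ extends to a normal representation of $\mathcal{A}(I)$.

On the circle, positive energy refers to rotations. The irreducible positive energy representations are classified by their lowest energy subspaces, and they are normal on all intervals. Removing a base point turns the circle into a line, and leaves us with the subgroups
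\begin{equation*}
C_c^{\infty}(\R,G)\subset\Omega G\subset LG,
\end{equation*}
where $\Omega G$ consists of the loops that are trivial to infinite order at the base point. Positive energy now refers to translations. Their generator need not have any eigenvectors, so highest weight theory does not apply.

Henriques proposed the locally normal representations of $\wt{\Omega G}$ as the value of Chern--Simons theory on a point \cite{He17}. He conjectured that they are the same as the positive energy representations \cite{He19}. Del Vecchio, Iovieno and Tanimoto proved that local normality implies positive energy \cite{DIT20}. As far as we know, the converse has remained open, even for a single bounded interval.

Our main result (Theorem~\ref{th:main}) states that every strongly continuous positive energy representation $\pi$ of the centrally extended group $C_c^{\infty}(\R,G)$ is normal on every bounded interval. For $k\geq1$ this means that there is a unitary equivalence
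\begin{equation*}
\pi|_{\wt{L_IG}}\cong\pi_0|_{\wt{L_IG}}\qquad\text{for all bounded }I\subset\R.
\end{equation*}
Henriques' notion of local normality also involves the intervals that end at the base point, that is, the half-lines. For every $G$ and every $k\geq1$ we exhibit an irreducible positive energy representation of $\wt{\Omega G}$ that is not normal on a half-line (Theorem~\ref{th:halfline}). Thus, the conjecture holds for the intervals that stay away from the base point, and fails for those that touch it.

The proof of the main result combines three ingredients:
\begin{enumerate}[(1)]
\item
In their construction of the Connes fusion of spinors, Kristel and Waldorf use that the central extension splits over the doubled loops $\beta\cup\beta$, and that this \emph{fusion factorization} acts on Fock space by canonical implementers of a standard form \cite{KW22,KW24}. We turn their description into a definition. The standard form of the algebra $\pi(\wt{L_IG})''$, about which nothing is known in advance, then becomes a representation of the whole loop group (Proposition~\ref{prop:double}). We call it the \emph{double} of $\pi$.
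\item
We express the currents of the double by a singular integral over the modular group (Lemma~\ref{lem:formula}). It follows that doubling preserves the finiteness of energy.
\item
A representation of $\wt{LG}$ with a cyclic vector of finite Sugawara energy has positive energy (Proposition~\ref{prop:sugawara}). Hence, the classical theory on the circle applies to the double.
\end{enumerate}
None of these steps involves translations. They prove a more general criterion (Theorem~\ref{th:criterion}): local normality is equivalent to the density of vectors on which the localized annihilation modes of the currents are square summable. Positivity of the translation generator is used only to verify this criterion.

The line also occurs in a broader classification problem. Janssens and Neeb have shown that smooth positive energy representations of gauge groups, for flows without fixed points, localize on one-dimensional submanifolds \cite{JN24}. This leaves circles and lines. For lines, they obtained energy estimates and continuity in Sobolev norms. Earlier, Tanimoto had proved the uniqueness of the ground state representation of the Schwartz class current algebra at each level \cite{Ta11}. Our theorem determines the local structure without a ground state. It is not covered by the recent comparison of conformal nets with vertex operator algebras \cite{HT25}, which concerns representations with a discrete rotation spectrum.

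Our criterion has well-known predecessors for free fields: Chaiken's characterization of Fock representations by finite particle number \cite{Ch67}, and Verch's local quasi-equivalence of quasi-free Hadamard states \cite{Ve94}. These rest on the linear structure of free fields, which the double replaces here. The idea that a standard form should carry the algebras of a doubled interval is the vacuum sector axiom of \cite{BDH15}. For states that are already known to be normal, the energy of purifications was studied by Ceyhan and Faulkner \cite{CF20}. We do not treat the analogous question for the Virasoro algebra.

The sections are arranged as follows. Section~\ref{sec:reps} fixes conventions and proves ingredient (3). In Section~\ref{sec:double} we construct the double, estimate its energy, and derive the criterion. Section~\ref{sec:line} contains the energy bounds on the line, the main theorem, and the counterexample. Appendix~\ref{sec:standard} lists the facts about standard forms that we need.

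\section{Representations of current groups}\label{sec:reps}

Since we do not assume smooth vectors, we work throughout with vectors that can be differentiated once. In this section we show that this suffices for the Sugawara construction on the circle.

\subsection{Central extensions and local normality}

We denote the basic inner product on $\g$ by $X\cdot Y$ and fix an orthonormal basis $X_1,\dots,X_d$. Then $\sum_a\ad(X_a)^2=-2h^{\vee}$, where $h^{\vee}>0$ is the dual Coxeter number. We write $z=e^{i\theta}$ on $S^1$, and set
\begin{equation*}
(f,g):=\frac{1}{2\pi}\int f\cdot g\,d\theta
\end{equation*}
for $\g$-valued functions, extended complex bilinearly. The Sobolev $H^1$-norm is denoted $\|f\|_1$. Hilbert spaces are separable and non-zero, and inner products are linear in the second variable.

We fix $k\in\Z$. The Lie algebra of $\wt{LG}$ is $L\g\oplus\R$, with bracket
\begin{equation*}
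[(f,s),(g,t)]=([f,g],k(f',g)),
\end{equation*}
and we abbreviate $\exp(f,0)$ by $\exp f$. Orientation-preserving diffeomorphisms $\tau$ act on $\wt{LG}$, sending $\exp f$ to $\exp(f\circ\tau^{-1})$. The extension is the restriction of a Banach Lie group extension of the group of $H^1$-loops. We refer to \cite[Chapter~4]{PS86} and \cite{Ne02} for these facts.

For an open interval $V\subset S^1$, let $L_VG$ be the group of loops with compact support in $V$. Let $L^sG$ be the group of loops with \emph{sitting instants}, meaning that they are constant near $\theta=0$ and near $\theta=\pi$. Both are increasing unions of Fr\'echet Lie groups, obtained by fixing a compact support or the neighbourhoods of constancy. Continuity and smoothness refer to these subgroups. A tilde denotes the preimage in $\wt{LG}$. We identify $\R$ with $S^1\setminus\{1\}$ by $x=-\cot(\theta/2)$, so that $L_{\R}G=C_c^{\infty}(\R,G)$.

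A \emph{representation} of any of these central extensions is a strongly continuous unitary representation $\pi$ in which $\mathrm{U}(1)$ acts by scalar multiplication. We write $A(f)$ for the skew-adjoint generator of $t\mapsto\pi(\exp tf)$. If $g$ lies over the loop $\gamma$, the adjoint action of $\wt{LG}$ gives
\begin{equation}\label{eq:adjoint}
\pi(g)^*A(f)\pi(g)=A(\Ad_{\gamma}^{-1}f)-ik(f,\gamma'\gamma^{-1}).
\end{equation}

\begin{definition}
A representation $\pi$ of $\wt{LG}$, respectively of $\wt{L_{\R}G}$ or $\wt{\Omega G}$, has \emph{positive energy} if there is a self-adjoint operator $P\geq0$ such that $e^{itP}\pi(g)e^{-itP}=\pi(g_t)$. Here $g_t$ is the image of $g$ under the rotation, respectively the translation, by $t$. On functions, $f_t:=f(\,\cdot-t)$.
\end{definition}

\begin{definition}
Let $k\geq0$, and let $\mathcal{A}(I):=\pi_0(\wt{L_IG})''$. A representation $\pi$ is \emph{normal on $I$} if there is a normal $*$-homomorphism on $\mathcal{A}(I)$ that sends $\pi_0(g)$ to $\pi(g)$ for all $g\in\wt{L_IG}$.
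\end{definition}

Diffeomorphisms are unitarily implemented in $\pi_0$, so normality is unaffected by a reparametrization of the circle. For $k\geq1$ and non-dense $I$, the algebra $\mathcal{A}(I)$ is the hyperfinite factor of type III$_1$ \cite{GF93}. In that case normality on $I$ is the same as unitary equivalence with $\pi_0$ on $\wt{L_IG}$. For $k=0$ the vacuum representation is trivial.

We use the following two classical results. The first is \cite[Theorem~9.3.1]{PS86}, together with the automatic smoothness proved in \cite{Ze17}. The second is the local equivalence theorem; see \cite{GF93,Wa98}, and \cite{Gu20} for a treatment of all $G$.

\begin{theorem}\label{th:circle}
If $\wt{LG}$ has a positive energy representation, then $k\geq0$, and the representation is a Hilbert direct sum of irreducible highest weight representations. Each of these is normal on every non-dense interval.
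\end{theorem}

\subsection{Regular vectors}

Let $\pi$ be a representation of $\wt{LG}$, $\wt{L_VG}$ or $\wt{L^sG}$, and let $\mathfrak{l}\subset L\g$ be the corresponding space of functions.

\begin{definition}
A vector $\psi$ is \emph{regular} if there is a constant $C$ such that $\psi\in\dom A(f)$ and $\|A(f)\psi\|\leq C\|f\|_1$ for all $f\in\mathfrak{l}$.
\end{definition}

Regularity can be tested on abelian subgroups.

\begin{lemma}\label{lem:regular}
Let $Y_1,\dots,Y_d$ be a basis of $\g$. Suppose that $\psi\in\dom A(\ph Y_a)$ and $\|A(\ph Y_a)\psi\|\leq C\|\ph\|_1$ whenever $\ph Y_a\in\mathfrak{l}$. Let $c(t)$ be a smooth curve in the group with $c(0)=1$ and $\dot c(0)=(\sum_af_aY_a,s)$. Then
\begin{equation*}
\frac{d}{dt}\Big|_{t=0}\pi(c(t))\psi=is\psi+\sum_aA(f_aY_a)\psi.
\end{equation*}
Moreover, $\|\pi(c(t))\psi-\psi\|\leq C'(C+\|\psi\|)|t|$ for small $t$, with $C'$ independent of $\psi$. In particular, $\psi$ is regular and $f\mapsto A(f)\psi$ is linear.
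\end{lemma}

\begin{proof}
The map $(r,\ph_1,\dots,\ph_d)\mapsto e^{ir}\prod_a\exp(\ph_aY_a)$ is a chart around $1$. For unitaries $u_a$ we have
\begin{equation}\label{eq:telescope}
u_1\cdots u_d\psi-\psi=\sum_au_1\cdots u_{a-1}(u_a-1)\psi.
\end{equation}
Hence, the element with coordinates $(r,\ph_a)$ moves $\psi$ by at most $|r|\|\psi\|+C\sum_a\|\ph_a\|_1$. This proves the estimate. Now write $c(t)=e^{ist}\prod_a\exp(tf_aY_a)\cdot c_1(t)$. The coordinates of $c_1(t)$ are $O(t^2)$, so $\pi(c_1(t))\psi=\psi+O(t^2)$. The formula for the derivative follows from \eqref{eq:telescope}.
\end{proof}

For regular $\psi$ we extend $f\mapsto A(f)\psi$ complex linearly, and by continuity to the $H^1$-closure of $\mathfrak{l}$.

\begin{lemma}\label{lem:commutator}
The regular vectors form an invariant subspace. For regular $\eta$ and real $f,g\in\mathfrak{l}$,
\begin{equation}\label{eq:commutator}
\langle A(g)\eta,A(f)\eta\rangle-\langle A(f)\eta,A(g)\eta\rangle=\langle\eta,A([f,g])\eta\rangle+ik(f',g)\|\eta\|^2.
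\end{equation}
\end{lemma}

\begin{proof}
Invariance follows from \eqref{eq:adjoint}. Put $\eta_t:=\pi(\exp tg)\eta$. By \eqref{eq:adjoint}, the vector $A(f)\eta_t$ is continuous in $t$, and the derivative of $\langle\eta_t,A(f)\eta_t\rangle$ at $t=0$ is the right hand side of \eqref{eq:commutator}. The increment of this function is $\langle\eta_t-\eta,A(f)\eta_t\rangle-\langle A(f)\eta,\eta_t-\eta\rangle$, so the derivative is also the left hand side.
\end{proof}

\subsection{Finite energy on the circle}

Let $\pi$ be a representation of $\wt{LG}$. We do not assume that rotations are implemented. For a regular vector $\eta$ we define the Sugawara energy
\begin{equation*}
q(\eta):=\sum_a\Big(\tfrac12\|A(X_a)\eta\|^2+\sum_{n>0}\|A(z^nX_a)\eta\|^2\Big),
\end{equation*}
and we let $\mathcal{Q}$ be the space of regular vectors with $q(\eta)<\infty$.

\begin{lemma}\label{lem:transformation}
The space $\mathcal{Q}$ is invariant. If $\eta\in\mathcal{Q}$, the element $g$ lies over $\gamma$, and $y:=\gamma^{-1}\gamma'$, then
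\begin{equation*}
q(\pi(g)\eta)=q(\eta)+i(k+h^{\vee})\langle\eta,A(y)\eta\rangle+c(\gamma)\|\eta\|^2.
\end{equation*}
The constant $c(\gamma)$ does not depend on $\eta$, and does not change when $\gamma$ is rotated.
\end{lemma}

\begin{proof}
On $L^2(S^1,\g_{\C})$, let $\Sigma$ multiply the $n$-th Fourier mode by $1$, $\frac12$ or $0$, according to whether $n>0$, $n=0$ or $n<0$. Let $p_+$, $p_-$ and $p_N$ project onto the modes with $n\geq0$, $n<0$ and $|n|\leq N$. Let $O$ be multiplication by $\Ad_{\gamma}^{-1}$. We set
\begin{equation*}
Tf:=A(f)\eta,\qquad T_1f:=Tf-ik(f,y)\eta.
\end{equation*}
Then $q(\eta)=\|T\Sigma^{1/2}\|_{\mathrm{HS}}^2$, and \eqref{eq:adjoint} gives $q(\pi(g)\eta)=\|T_1O\Sigma^{1/2}\|_{\mathrm{HS}}^2$.

The operator $\Sigma-\frac12$ has the principal value kernel $\frac{i}{2}\cot\frac{\theta-\theta'}{2}$ with respect to $d\theta'/2\pi$. Therefore $K:=O\Sigma O^{-1}-\Sigma$ has the smooth kernel
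\begin{equation*}
K(\theta,\theta')=\tfrac{i}{2}\cot\tfrac{\theta-\theta'}{2}\,\big(O(\theta)O(\theta')^{-1}-1\big),\qquad K(\theta,\theta)=-i\ad y(\theta).
\end{equation*}
Its matrix $(K_{jl})$ in a real trigonometric orthonormal basis $(e_j)$ is antisymmetric and rapidly decreasing.

The operator $T_1p_+$ is Hilbert--Schmidt, and the matrix of $p_-Op_+$ is rapidly decreasing. Since $T_1$ is bounded on $H^1$, it follows that $T_1p_NO\Sigma^{1/2}$ converges to $T_1O\Sigma^{1/2}$ in Hilbert--Schmidt norm. We insert $O\Sigma O^{-1}=\Sigma+K$ at finite $N$ and pass to the limit. This yields
\begin{equation}\label{eq:twoterms}
q(\pi(g)\eta)=\|T_1\Sigma^{1/2}\|_{\mathrm{HS}}^2+\sum_{j,l}K_{jl}\langle T_1e_l,T_1e_j\rangle<\infty.
\end{equation}

The number $i\langle\eta,Tf\rangle$ is real for real $f$, and the real part of $\Sigma y$ is $y/2$. Hence, the first term of \eqref{eq:twoterms} equals
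\begin{equation*}
q(\eta)+ik\langle\eta,Ty\rangle+\tfrac12k^2(y,y)\|\eta\|^2.
\end{equation*}
For the same reason, $\langle T_1e_l,T_1e_j\rangle$ and $\langle Te_l,Te_j\rangle$ have the same antisymmetric part. By \eqref{eq:commutator}, the second term of \eqref{eq:twoterms} equals
\begin{equation*}
\tfrac12\sum_{j,l}K_{jl}\big(\langle\eta,T[e_j,e_l]\rangle+ik(e_j',e_l)\|\eta\|^2\big).
\end{equation*}
Finally, $\sum_{j,l}K_{jl}[e_j,e_l](\theta)=\sum_a[K(\theta,\theta)X_a,X_a]=2ih^{\vee}y(\theta)$. This proves the formula. Both contributions to $c(\gamma)$ are invariant under rotations.
\end{proof}

\begin{proposition}\label{prop:sugawara}
If $\mathcal{Q}$ contains a cyclic vector, then $\pi$ has positive energy.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:transformation}, $\mathcal{Q}$ is dense. For $\eta\in\mathcal{Q}$ and a smooth function $\ph=\sum_{n>0}\ph_nz^n$, Equation \eqref{eq:commutator} gives
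\begin{equation*}
\|A(\bar\ph X_a)\eta\|^2=\|A(\ph X_a)\eta\|^2+k\sum_{n>0}n|\ph_n|^2\|\eta\|^2.
\end{equation*}
Taking $\ph=z^n$ and $n\to\infty$ shows that $k\geq0$. It also follows that $\|A(f)\eta\|^2\leq C\|f\|_1^2(q(\eta)+\|\eta\|^2)$, with $C$ independent of $f$ and $\eta$. As the operators $A(f)$ are closed for real $f$, the form $q$ is closed. Let $L\geq0$ be the self-adjoint operator of the form $\ell:=q/(k+h^{\vee})$. We equip $\mathcal{Q}$ with the form norm. Each $\pi(g)$ is bounded on $\mathcal{Q}$ by Lemma~\ref{lem:transformation}.

Fix $g$ over $\gamma$ and $\xi,\eta\in\mathcal{Q}$. Put $\xi_t:=e^{itL}\xi$, $\eta_t:=e^{itL}\eta$, and $h(t):=\langle\xi_t,\pi(g_t)\eta_t\rangle$. We have $g_t^{-1}\dot g_t=(-y_t,s)$ with $s$ independent of $t$. By Lemma~\ref{lem:regular}, the difference quotients of $\pi(g_t)$ are uniformly bounded as maps from $\mathcal{Q}$ to the Hilbert space, and they converge strongly. The curves $\xi_t$ and $\eta_t$ are continuous in $\mathcal{Q}$ and differentiable in its dual. Hence, $h$ is differentiable, with
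\begin{equation*}
h'(t)=-i\ell(\xi_t,\pi(g_t)\eta_t)+i\ell(\pi(g_t)^*\xi_t,\eta_t)+\langle\xi_t,\pi(g_t)(is-A(y_t))\eta_t\rangle.
\end{equation*}
By the polarized form of Lemma~\ref{lem:transformation}, the terms containing $A(y_t)$ cancel. What remains is $h'=i\big(s-c(\gamma)/(k+h^{\vee})\big)h$. Thus, $e^{-itL}\pi(g_t)e^{itL}$ is a scalar multiple of $\pi(g)$. For fixed $t$ these scalars form a character of $LG$. This character is trivial because $LG$ is perfect \cite[Proposition~3.4.1]{PS86}.
\end{proof}

\section{The double of a local representation}\label{sec:double}

In this section we pass from an interval to the circle. We construct the double, show that it satisfies the hypothesis of Proposition~\ref{prop:sugawara}, and deduce the criterion for local normality.

In Sections~\ref{sec:construction} and~\ref{sec:energy} we fix the upper half circle $I:=(0,\pi)$, an open interval $V\supset\bar I$, and a real function $\chi\in C_c^{\infty}(V)$ that equals $1$ near $\bar I$. We further fix a representation $\pi$ of $\wt{L_VG}$ and a regular unit vector $\psi$ that is separating for
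\begin{equation*}
M:=\pi(\wt{L_IG})''.
\end{equation*}
Let $e$ be the projection onto $H_{\psi}:=\overline{M\psi}$. Then $H_{\psi}$ is a standard form of $M$, with modular conjugation $J$ and modular operator $\Delta$; see Appendix~\ref{sec:standard}.

\subsection{Fusion factorization and canonical implementation}\label{sec:construction}

We write $\check f(\theta):=f(-\theta)$, and call a function or a loop \emph{even} if it is invariant under this reflection. The even loops form a Lie group isomorphic to $C^{\infty}([-1,1],G)$, which is connected and simply connected. The cocycle $(f',g)$ vanishes on its Lie algebra. By the integration theorem for Lie algebra homomorphisms \cite{Mi84}, there is a smooth homomorphic section $\rho$ of $\wt{LG}$ over the even loops, with derivative $f\mapsto(f,0)$. This is the fusion factorization of \cite{KW22}.

Every loop with sitting instants is, in a unique way, the product of an element of $L_IG$ and an even loop with sitting instants. Hence,
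\begin{equation}\label{eq:semidirect}
\wt{L^sG}=\wt{L_IG}\rtimes\{\rho(\beta)\mid\beta\in L^sG\text{ even}\}.
\end{equation}
Given such a $\beta$, choose $b\in\wt{L_VG}$ whose underlying loop agrees with $\beta$ on $I$. The group $\wt{L_IG}$ is generated by exponentials. By the formula for the adjoint action, $b$ and $\rho(\beta)$ therefore induce the same automorphism of it. So conjugation by $\pi(b)$ restricts to an automorphism $\alpha_{\beta}$ of $M$ that does not depend on the choice of $b$, and $\beta\mapsto\alpha_{\beta}$ is a homomorphism. Let $u(\alpha_{\beta})$ be the canonical implementer of Theorem~\ref{th:canonical}.

\begin{definition}\label{def:double}
The \emph{double} of $\pi$ is the representation $\Pi$ of $\wt{L^sG}$ on $H_{\psi}$ given by
\begin{equation*}
\Pi(g\rho(\beta)):=\pi(g)\,u(\alpha_{\beta})\qquad(g\in\wt{L_IG},\ \beta\in L^sG\text{ even}).
\end{equation*}
\end{definition}

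This is a homomorphism by \eqref{eq:semidirect}. It is strongly continuous by Theorem~\ref{th:canonical}, because for $\beta$ near $1$ we may take $b=\exp(\chi\log\beta)$. We denote its generators by $A_{\Pi}(f)$.

\begin{remark}
For the free fermions, the loop group acts on the standard form from the outset. That $\rho(\beta)$ acts by a canonical implementer is then the fact behind the identification of loop fusion with the Connes fusion of implementers in \cite{KW24}. In our situation the loop group does not act a priori, and Definition~\ref{def:double} imposes this relation.
\end{remark}

\begin{proposition}\label{prop:double}
The double extends to a representation of $\wt{LG}$, for which $\psi$ is cyclic and regular.
\end{proposition}

\begin{proof}
Let $f$ be even, with sitting instants. The vector $\Pi(\exp tf)\psi$ lies in the positive cone, and it defines the same state of $M$ as $\pi(\exp t\chi f)\psi$. Proposition~\ref{prop:raggio} gives
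\begin{equation*}
\|\Pi(\exp tf)\psi-\psi\|\leq\sqrt2\,\|\pi(\exp t\chi f)\psi-\psi\|\leq C|t|\|f\|_1.
\end{equation*}
By the spectral theorem, $\psi\in\dom A_{\Pi}(f)$ and $\|A_{\Pi}(f)\psi\|\leq C\|f\|_1$. The same holds for $f\in C_c^{\infty}(I,\g)$ by assumption.

A real function $\ph$ with sitting instants is a sum $\ph_0+\ph_1$, where $\ph_0\in C_c^{\infty}(I)$ and $\ph_1$ is even. Both summands have $H^1$-norm at most a constant times $\|\ph\|_1$. The elements $\exp(t\ph X_a)$ and $\exp(t\ph_0X_a)\exp(t\ph_1X_a)$ differ by a phase $1+O(t^2)$. Thus, Lemma~\ref{lem:regular} shows that $\psi$ is regular for $\wt{L^sG}$. It is cyclic because it is cyclic for $M$, so the regular vectors are dense.

An element of $\wt{L^sG}$ that is close to $1$ in the $H^1$-topology has the form $e^{is}\exp f$, where $f$ has sitting instants and $|s|+\|f\|_1$ is small. It moves a regular vector $\eta$ by at most $|s|\|\eta\|+C_{\eta}\|f\|_1$. Hence, $\Pi$ is strongly continuous for the $H^1$-topology. As $L^sG$ is dense in the group of $H^1$-loops, $\Pi$ extends to its central extension.

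Finally, let $f\in L\g$, and let $f_n\to f$ in $H^1$, where the $f_n$ have sitting instants. The vectors $A_{\Pi}(f_n)\psi$ converge. Passing to the limit in
\begin{equation*}
\Pi(\exp tf_n)\psi-\psi=\int_0^t\Pi(\exp sf_n)A_{\Pi}(f_n)\psi\,ds
\end{equation*}
shows that $\psi\in\dom A_{\Pi}(f)$, with the same bound.
\end{proof}

\subsection{The energy of the double}\label{sec:energy}

We compare three bounded complex linear maps from $H^1(S^1,\g_{\C})$ to $H_{\psi}$. On real functions they are defined by
\begin{equation*}
Tf:=eA(\chi f)\psi,\qquad T^{\sharp}f:=JT\check f,\qquad Df:=A_{\Pi}(f)\psi.
\end{equation*}
We write $Z:=D-T$ and $Z^{\sharp}:=D-T^{\sharp}$.

\begin{lemma}\label{lem:Z}
The vector $Z^{\sharp}f$ depends only on $f|_I$. The induced map $H^1(I,\g_{\C})\to\dom\Delta^{1/2}$ is well-defined and bounded for the graph norm, and
\begin{equation}\label{eq:Z}
\Delta^{1/2}Z^{\sharp}\check f=-Zf.
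\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider real $f$. We first show that $D\check f=JDf$. If $f$ is even with sitting instants, this holds because canonical implementers commute with $J$. If $f\in C_c^{\infty}(I,\g)$, then the even loop $\exp t(f+\check f)$ induces the inner automorphism of $v_t:=\pi(\exp tf)\in M$. Its canonical implementer is $v_tJv_tJ$, and differentiation gives $D(f+\check f)=Df+JDf$. These two classes of functions span a dense subspace of $H^1$, which proves the claim. It follows that $Z^{\sharp}\check f=JZf$.

The map $Z$ vanishes on $C_c^{\infty}(I,\g)$, hence on all $H^1$-functions that are zero outside $I$. Therefore $Z^{\sharp}f$ depends only on $f|_I$.

For $f$ with sitting instants, $\Pi(\exp tf)$ and $\pi(\exp t\chi f)$ induce the same automorphism of $M$. So the images of $\psi$ under these operators define the same state. Differentiating at $t=0$ gives $\re\langle Zf,x\psi\rangle=0$ for all self-adjoint $x\in M$. By continuity this holds for all real $f\in H^1$. Now Lemma~\ref{lem:tomita} yields \eqref{eq:Z}, and \eqref{eq:Z} gives the bound in the graph norm.
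\end{proof}

Equation \eqref{eq:Z} can be solved for $D$ on holomorphic functions. We use the complexified M\"obius flow
\begin{equation*}
m_{\zeta}(z):=\frac{z\cosh(\zeta/2)-\sinh(\zeta/2)}{\cosh(\zeta/2)-z\sinh(\zeta/2)}.
\end{equation*}
In the coordinate $w=(1+z)/(1-z)$ it is multiplication by $e^{-\zeta}$. The unit disc is $\{\re w>0\}$, and $I$ is the positive imaginary axis. Hence, $m_r$ preserves the disc and $I$ for real $r$. Further, $m_{\zeta}$ maps $\bar I$ into the closed disc for $0\leq\im\zeta\leq\pi$, and $m_{i\pi}(z)=1/z$ is the reflection of the circle.

\begin{lemma}\label{lem:formula}
Put $R:=T-T^{\sharp}$. For every $\g_{\C}$-valued polynomial $F$ in $z$,
\begin{equation*}
DF=\frac12(T+T^{\sharp})F+\frac{1}{2\pi i}\lim_{\eps\to0}\int_{|r|>\eps}\Delta^{-ir/2\pi}R(F\circ m_r)\,\frac{dr}{\sinh r}.
\end{equation*}
\end{lemma}

\begin{proof}
The map $\zeta\mapsto(F\circ m_{\zeta})|_I$ is holomorphic near the strip $0\leq\im\zeta\leq\pi$, with values in $H^1(I,\g_{\C})$. For real $r$ we have $|m_r'|\leq e^{|r|}$ on the circle and $\int_I|m_r'|\,d\theta=\pi$. So the norm of this map is $O(e^{|\re\zeta|/2})$ on the strip. By Lemma~\ref{lem:Z}, the function
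\begin{equation*}
\Phi(\zeta):=\Delta^{-i\zeta/2\pi}Z^{\sharp}\big((F\circ m_{\zeta})|_I\big)
\end{equation*}
is continuous on the strip, holomorphic in its interior, and has the same growth. By \eqref{eq:Z}, its boundary values are
\begin{equation*}
\Phi(r)=\Delta^{-ir/2\pi}Z^{\sharp}(F\circ m_r),\qquad\Phi(r+i\pi)=-\Delta^{-ir/2\pi}Z(F\circ m_r).
\end{equation*}
Their sum is $\Delta^{-ir/2\pi}R(F\circ m_r)$, in which $D$ no longer occurs.

We integrate $\Phi(\zeta)/\sinh\zeta$ around the strip, indented at $0$ and $i\pi$. Since $\sinh(r+i\pi)=-\sinh r$, we obtain
\begin{equation*}
\lim_{\eps\to0}\int_{|r|>\eps}\frac{\Phi(r)+\Phi(r+i\pi)}{\sinh r}\,dr=\pi i\,\big(\Phi(0)-\Phi(i\pi)\big)=\pi i\,(2D-T-T^{\sharp})F.\qedhere
\end{equation*}
\end{proof}

\begin{proposition}\label{prop:energy}
If $\sum_a\sum_{n\geq0}\|A(\chi z^nX_a)\psi\|^2<\infty$, then the double has positive energy.
\end{proposition}

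\begin{proof}
Let $\mathcal{H}^2$ be the Hardy space with orthonormal basis $z^nX_a$, $n\geq0$. By assumption, $T$ defines a Hilbert--Schmidt operator on $\mathcal{H}^2$. The same is true for $T^{\sharp}$, because $T^{\sharp}(z^nX_a)=JT(z^nX_a)$, and hence for $R$. On the functions $F\circ m_r$ these operators agree with the original maps, since the Taylor series of $F\circ m_r$ converges in $H^1$.

Let $C_rF:=F\circ m_r$, and let $\hat C_rF:=(\cosh\frac r2-z\sinh\frac r2)^{-1}F\circ m_r$. The operators $\hat C_r$ form a unitary one-parameter group on $\mathcal{H}^2$, and $\|C_r-\hat C_r\|\leq e^{|r|/2}-1$. Replacing $C_r$ by $\hat C_r$ in the integral of Lemma~\ref{lem:formula} therefore changes it by an operator of Hilbert--Schmidt norm at most
\begin{equation*}
\|R\|_{\mathrm{HS}}\int_{\R}\frac{e^{|r|/2}-1}{|\sinh r|}\,dr<\infty.
\end{equation*}
The maps $\Gamma_r(S):=\Delta^{-ir/2\pi}S\hat C_r$ form a strongly continuous unitary group on the space of Hilbert--Schmidt operators. The integrals $\int_{\eps}^{\infty}\sin(sr)\,dr/\sinh r$ are bounded uniformly in $s\in\R$ and $\eps>0$. By the spectral theorem, $\int_{|r|>\eps}\Gamma_r(R)\,dr/\sinh r$ is bounded in Hilbert--Schmidt norm, uniformly in $\eps$.

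Lemma~\ref{lem:formula} and Fatou's lemma now give $\sum_a\sum_{n\geq0}\|D(z^nX_a)\|^2<\infty$. So $\psi$ has finite Sugawara energy in the double, and Propositions~\ref{prop:double} and~\ref{prop:sugawara} complete the proof.
\end{proof}

\subsection{A criterion for local normality}

We now allow arbitrary non-dense open intervals $I$ and $V$.

\begin{definition}
Let $\pi$ be a representation of $\wt{L_VG}$. A vector $\psi$ has \emph{locally finite energy} if it is regular and
\begin{equation*}
\sum_a\sum_{n\geq0}\|A(\chi z^nX_a)\psi\|^2<\infty\qquad\text{for all }\chi\in C_c^{\infty}(V).
\end{equation*}
\end{definition}

\begin{theorem}\label{th:criterion}
Let $\pi$ be a representation of $\wt{L_VG}$. If the vectors of locally finite energy are dense, then $k\geq0$, and $\pi$ is normal on every interval $I$ with $\bar I\subset V$. Conversely, if $\pi$ is normal on $V$, then the vectors of locally finite energy are dense.
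\end{theorem}

\begin{proof}
The summability condition says that $F\mapsto A(\chi F)\psi$ is Hilbert--Schmidt on $\mathcal{H}^2$. Composition with a M\"obius transformation of the disc is bounded on $\mathcal{H}^2$, so the condition is M\"obius invariant. We may thus assume that $I=(0,\pi)$, and fix $\chi$ as above.

Choose a total sequence $\psi_j$ of vectors of locally finite energy. In the direct sum of countably many copies of $\pi$, consider a unit vector $\psi=\bigoplus_j\eps_j\psi_j$ with all $\eps_j>0$. It is separating for $M$. If the $\eps_j$ decrease fast enough, then $\psi$ is regular and satisfies the hypothesis of Proposition~\ref{prop:energy}. So the double has positive energy. By Theorem~\ref{th:circle}, $k\geq0$ and $\Pi$ is normal on $I$. Restriction to $H_{\psi}$ is a $*$-isomorphism of $M$ onto $\Pi(\wt{L_IG})''$ that sends $\pi(g)$ to $\Pi(g)$. Hence, $\pi$ is normal on $I$.

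For the converse it suffices to consider $\pi_0$. Let $\eta$ be an eigenvector of the rotation generator. It is regular, and $A(z^nX_a)\eta=0$ for large $n$. Since the Fourier coefficients of $\chi$ decrease rapidly, so does $\|A(\chi z^nX_a)\eta\|$ as $n\to\infty$.
\end{proof}

\section{Positive energy on the line}\label{sec:line}

We now verify the criterion for positive energy representations on the line, and then examine what happens at the base point. In Sections~\ref{sec:bounds} and~\ref{sec:main}, $\pi$ is a positive energy representation of $\wt{L_{\R}G}$. We write $U(t):=e^{itP}$ and $p(\psi):=\|P^{1/2}\psi\|^2\in[0,\infty]$. Derivatives and norms of functions refer to the coordinate $x$, and $\|\ph\|$ is the $L^2$-norm.

\subsection{Energy bounds}\label{sec:bounds}

Our first aim is to show that vectors with $p(\psi)<\infty$ are regular over bounded intervals. For smooth representations, estimates of this kind are contained in \cite{JN24}. Automatic regularity for oscillator groups and loop groups is due to Zellner \cite{Ze17}. We give a direct argument that uses only strong continuity.

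Fix $Y\in\g$, and put $\kappa:=k\,Y\cdot Y/2\pi$. For real $\ph\in C_c^{\infty}(\R)$ let $W(\ph):=\pi(\exp\ph Y)$. These operators satisfy the Weyl relations
\begin{equation*}
W(\ph)W(\chi)=e^{i\sigma(\ph,\chi)/2}W(\ph+\chi),\qquad\sigma(\ph,\chi):=\kappa\int\ph'\chi\,dx.
\end{equation*}
Consequently,
\begin{equation}\label{eq:conjugated}
U_{\ph}(t):=W(\ph)^*U(t)W(\ph)=e^{-i\sigma(\ph,\ph_t-\ph)/2}\,W(\ph_t-\ph)U(t).
\end{equation}

\begin{lemma}\label{lem:parallelogram}
For all $\psi$ we have $p(W(\ph)\psi)+p(W(-\ph)\psi)=2p(\psi)+\kappa\|\ph'\|^2\|\psi\|^2$. In particular, $k\geq0$.
\end{lemma}

\begin{proof}
Fix $t\in\R$, and put $s:=t/n$ and $\delta:=\ph_s-\ph$. By \eqref{eq:conjugated},
\begin{equation*}
U_{\ph}(s)U_{-\ph}(s)=e^{is\kappa\|\ph'\|^2+iO(s^2)}\,W(\delta-\delta_s)U(2s).
\end{equation*}
Here $\delta-\delta_s=O(s^2)$ in every $C^m$-norm. In the $n$-th power of this operator we move all factors $U(2s)$ to the right. The $n$ Weyl operators combine to the Weyl operator of a function that is $O(s)$, with support in a fixed compact set, times a phase $e^{iO(n^2s^4)}$. Therefore,
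\begin{equation*}
\big(U_{\ph}(t/n)U_{-\ph}(t/n)\big)^n\longrightarrow e^{it(2P+\kappa\|\ph'\|^2)}\qquad\text{strongly.}
\end{equation*}
The left hand sides extend to contractive holomorphic functions of $t$ in the upper half-plane, which are the Poisson integrals of their boundary values. It follows that $2P+\kappa\|\ph'\|^2\geq0$, and that the convergence also holds at $t=i$. Rescaling $\ph$ shows that $\kappa\geq0$.

Kato's product formula \cite{Ka78} states that, for any self-adjoint $P_1,P_2\geq0$, the operators $(e^{-P_1/n}e^{-P_2/n})^n$ converge strongly to $e^{-Q}\oplus0$. Here $Q$ is the form sum of $P_1$ and $P_2$, on the closure of the intersection of their form domains. So the form sum of the two operators $W(\pm\ph)^*PW(\pm\ph)$ is $2P+\kappa\|\ph'\|^2$.
\end{proof}

\begin{lemma}\label{lem:difference}
For every $a>0$ there is a constant $C$ such that, for all real $\chi\in C_c^{\infty}(\R)$ and all $\psi$ with $p(\psi)<\infty$, we have $\psi\in\dom A((\chi_a-\chi)Y)$ and
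\begin{equation*}
\|A((\chi_a-\chi)Y)\psi\|^2\leq C\|\chi'\|^2\big(p(\psi)+\|\psi\|^2\big).
\end{equation*}
\end{lemma}

\begin{proof}
The inequality $|e^{ix}-1|^2\leq2|x|$ gives $\|U(t)\eta-\eta\|^2\leq2|t|p(\eta)$, and likewise for $U_{\ph}$. We also have $|\sigma(\ph,\ph_t-\ph)|\leq\kappa|t|\|\ph'\|^2$. With \eqref{eq:conjugated} and Lemma~\ref{lem:parallelogram} we obtain
\begin{equation}\label{eq:speed}
\|W(\ph_t-\ph)\eta-\eta\|^2\leq18|t|\big(p(\eta)+\kappa\|\ph'\|^2\|\eta\|^2\big).
\end{equation}
We may assume that $\|\chi'\|=1$. Put $B:=-iA((\chi_a-\chi)Y)$. For $n\geq1$ and $r\in\R$, we apply \eqref{eq:speed} with $t=a/n$ and $\ph=r\sum_{j=0}^{n-1}\chi_{jt}$. Then $\ph_t-\ph=r(\chi_a-\chi)$ and $\|\ph'\|\leq|r|n$, so that
\begin{equation}\label{eq:speed2}
\|e^{irB}\eta-\eta\|^2\leq18a\big(p(\eta)/n+\kappa r^2n\|\eta\|^2\big).
\end{equation}

Suppose that the spectral measure of $\eta$ for $B$ is supported in $[\lambda-1,\lambda+1]$, where $|\lambda|\geq2$. For $r=\pi/\lambda$, the left hand side of \eqref{eq:speed2} is at least $2\|\eta\|^2$. Fix $\eps>0$ with $18a\kappa\pi^2\eps\leq1$, and let $n=\lfloor\eps\lambda^2\rfloor$. We get $n\|\eta\|^2\leq18a\,p(\eta)$, which is trivially true if $n=0$. Thus, for every $\lambda\in\R$ and every $\eta$ with spectral support in $[\lambda-1,\lambda+1]$,
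\begin{equation}\label{eq:localized}
\|B\eta\|^2\leq C_1\big(p(\eta)+\|\eta\|^2\big),
\end{equation}
where $C_1$ depends only on $a$ and $\kappa$.

We remove the restriction on $\eta$ by the usual localization argument. Choose a real $h\in C_c^{\infty}((-1,1))$ with $\int h^2=1$, and put $\psi_{\lambda}:=h(B-\lambda)\psi$. Then $\int\|\psi_{\lambda}\|^2d\lambda=\|\psi\|^2$ and $\int\|B\psi_{\lambda}\|^2d\lambda=\|B\psi\|^2$, where the last quantity is infinite if $\psi\notin\dom B$. The function $\lambda\mapsto\psi_{\lambda}$ is the Fourier transform of $r\mapsto\hat h(r)e^{irB}\psi$. Plancherel's theorem and Lemma~\ref{lem:parallelogram} give
\begin{equation*}
\int p(\psi_{\lambda})\,d\lambda=\int|\hat h(r)|^2p(e^{irB}\psi)\,dr\leq2p(\psi)+4\kappa\|h'\|^2\|\psi\|^2.
\end{equation*}
It remains to apply \eqref{eq:localized} to $\psi_{\lambda}$ and to integrate over $\lambda$.
\end{proof}

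The next step uses that $G$ is non-abelian.

\begin{proposition}\label{prop:bound}
Let $V\subset\R$ be a bounded interval. Every $\psi$ with $p(\psi)<\infty$ is regular for $\wt{L_VG}$, and
\begin{equation*}
\|A(f)\psi\|^2\leq C_V\|f\|_1^2\big(p(\psi)+\|\psi\|^2\big)\qquad(f\in C_c^{\infty}(V,\g)).
\end{equation*}
\end{proposition}

\begin{proof}
The elements of $\g$ that are conjugate to their negatives form an invariant set containing the coroots, so they span $\g$. By Lemma~\ref{lem:regular} it suffices to treat $f=\chi Y$, where $\Ad_{\exp(-Y')}Y=-Y$ for some $Y'\in\g$.

Choose $a$ such that $V$ and $V+a$ have disjoint closures. Choose $\ph\in C_c^{\infty}(\R)$ equal to $0$ on $V$ and to $1$ on $V+a$, and let $v:=\pi(\exp\ph Y')$. By Lemma~\ref{lem:parallelogram}, applied to $Y'$, the operator $v$ is bounded on the form domain of $P$. By \eqref{eq:adjoint},
\begin{equation*}
v^*A((\chi-\chi_a)Y)v=A((\chi+\chi_a)Y).
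\end{equation*}
So the estimate of Lemma~\ref{lem:difference} holds for both functions $\chi\pm\chi_a$. Differentiating the identity $W(2r\chi)=W(r(\chi+\chi_a))W(r(\chi-\chi_a))$ on $\psi$ at $r=0$ gives the estimate for $\chi$.
\end{proof}

\subsection{Normality on bounded intervals}\label{sec:main}

\begin{lemma}\label{lem:decay}
Let $E$ be the spectral projection of $P$ for an interval $[0,b]$. For $\chi\in C_c^{\infty}(\R)$ and $X\in\g$, the norm $\|A(\chi e^{i\nu x}X)E\|$ decreases faster than any power of $\nu$ as $\nu\to+\infty$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:bound}, the right hand side of $U(t)A(f)E=A(f_t)EU(t)$ is differentiable in norm. Hence, $PA(f)E=A(f)EP+iA(f')E$. For $f=\chi e^{i\nu x}X$ this reads
\begin{equation*}
(P+\nu)A(\chi e^{i\nu x}X)E=A(\chi e^{i\nu x}X)EP+iA(\chi'e^{i\nu x}X)E.
\end{equation*}
Since $P\geq0$, we get $(\nu-b)\|A(\chi e^{i\nu x}X)E\|\leq\|A(\chi'e^{i\nu x}X)E\|$. Iterating $m$ times and applying Proposition~\ref{prop:bound} gives the bound $O(\nu^{1-m})$.
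\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $G$ be a compact, simple, simply connected Lie group. Let $\pi$ be a strongly continuous positive energy representation of the level $k$ central extension of $C_c^{\infty}(\R,G)$, or of $\Omega G$. Then $k\geq0$, and $\pi$ is normal on every bounded interval $I\subset\R$.
\end{theorem}

\begin{proof}
The case of $\Omega G$ follows by restriction. Choose an open interval $V\supset\bar I$ of less than twice the length of $I$. The increasing affine map $\theta=cx+c'$ that takes $I$ to $(0,\pi)$ embeds $\bar V$ into the circle. This embedding differs from the standard one by a diffeomorphism of $S^1$, so we may use it to test normality. On $V$ we then have $z^n=e^{inc'}e^{incx}$. By Proposition~\ref{prop:bound} and Lemma~\ref{lem:decay}, all vectors with bounded spectral support for $P$ have locally finite energy. They are dense, so Theorem~\ref{th:criterion} applies.
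\end{proof}

All local properties of the vacuum representation now carry over to $\pi$. We record two of them.

\begin{corollary}
Let $k\geq1$, and let $\pi$ be as in Theorem~\ref{th:main}. For every bounded interval $I$, the algebra $\pi(\wt{L_IG})''$ is the hyperfinite factor of type III$_1$. The compactly supported diffeomorphisms of $\R$ are implemented in $\pi$ by a projective representation of central charge $k\dim G/(k+h^{\vee})$.
\end{corollary}

\begin{proof}
The normal extensions of $\pi$ to the factors $\mathcal{A}(I)$ are injective and compatible with inclusions of intervals. In $\pi_0$, a diffeomorphism supported in $I$ is implemented by a unitary in $\mathcal{A}(I)$, with the stated central charge \cite{GF93}. We apply the extensions to these unitaries.
\end{proof}

\subsection{Failure of normality on half-lines}

Theorem~\ref{th:main} does not extend to intervals that end at the base point. Our example is a coherent shift of the vacuum in the manner of \cite{BMT88}, with a slowly decaying charge density. For the abelian current algebra, ground states that are not normal on half-lines were found by Tanimoto \cite{Ta18}.

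\begin{theorem}\label{th:halfline}
For every $k\geq1$ there is an irreducible positive energy representation of $\wt{\Omega G}$ that is not normal on $(0,\infty)$. It is projectively covariant under all orientation-preserving diffeomorphisms of $S^1$ that fix the base point.
\end{theorem}

\begin{proof}
Fix a unit vector $Y\in\g$. For real $\ph\in C^{\infty}(S^1)$ let $W(\ph):=\pi_0(\exp\ph Y)$. This representation of the Weyl relations is a direct sum of Fock representations, twisted by characters of the mean value of $\ph$. In particular, $W(\ph_n)\to W(\ph)$ strongly if $\ph_n\to\ph$ uniformly and in the $H^{1/2}$-seminorm. This seminorm is M\"obius invariant, and its square is bounded by a constant times the Dirichlet integral of any extension to the upper half-plane. Convergence in $H^1(\R)$ implies both kinds of convergence.

Put $\lambda(x):=\frac12\log(1+x^2)=-\log|\sin(\theta/2)|$. The derivatives of $\lambda$ grow at most like powers of $1/|\theta|$ at the base point. Hence, $\gamma\mapsto e^{-\lambda Y}\gamma e^{\lambda Y}$ is an automorphism of the Lie group $\Omega G$. The formula for the adjoint action lifts its derivative to the extended Lie algebra. As $\Omega G$ is connected and simply connected, it lifts to an automorphism $\alpha$ of $\wt{\Omega G}$. We set $\pi:=\pi_0\circ\alpha$. It is irreducible, since $\mathcal{A}((0,\infty))$ is a factor with commutant $\mathcal{A}((-\infty,0))$ \cite{GF93}.

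Choose an even function $\chi\in C_c^{\infty}(\R)$ equal to $1$ on $[-1,1]$. Define $\lambda^n$ by $\lambda^n(0)=0$ and $(\lambda^n)'(x)=\chi(x/n)\lambda'(x)$. It is even and constant near infinity, so it is smooth on $S^1$. For $g$ supported in $(-n,n)$ we have $\pi(g)=W(\lambda^n)^*\pi_0(g)W(\lambda^n)$. Let $U_0$ be the translation group of the vacuum. As in \eqref{eq:conjugated},
\begin{equation*}
W(\lambda^n)^*U_0(t)W(\lambda^n)=e^{-i\sigma(\lambda^n,\lambda^n_t-\lambda^n)/2}\,W(\lambda^n_t-\lambda^n)U_0(t).
\end{equation*}
Since $(\lambda^n)'\to\lambda'$ in $L^2(\R)$, the functions $\lambda^n_t-\lambda^n$ converge in $H^1(\R)$ to $\lambda_t-\lambda\in C^{\infty}(S^1)$, and the phases converge. So these unitary groups converge strongly to a strongly continuous unitary group. Its generator is non-negative, as all the approximating generators are. It implements translations in $\pi$ on $\wt{L_{\R}G}$, and by density on $\wt{\Omega G}$. Thus, $\pi$ has positive energy.

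If $\tau$ is a diffeomorphism fixing the base point, then $\lambda\circ\tau^{-1}-\lambda$ is smooth on $S^1$. The operator $W(\lambda\circ\tau^{-1}-\lambda)U_0(\tau)$ implements $\tau$ in $\pi$, as one checks on compactly supported loops using \eqref{eq:adjoint}.

Finally, choose $h\in C_c^{\infty}((1,2))$ with $\kappa\int h=\pi$. Put $\ph_n(x):=n^{-1}h(n^{-1}\log x)$ for $x>0$, and $\ph_n(x):=0$ otherwise. The extension $\ph_n(|\zeta|)(1-\arg\zeta/\pi)$ to the upper half-plane has Dirichlet integral $O(1/n)$. Hence, $\pi_0(\exp\ph_nY)\to1$ strongly. On the other hand, $\int\ph_n\lambda'\,dx\to\int h$, so \eqref{eq:adjoint} gives
\begin{equation*}
\pi(\exp\ph_nY)=e^{-i\kappa\int\ph_n\lambda'\,dx}\,W(\ph_n)\longrightarrow-1.
\end{equation*}
A normal $*$-homomorphism is strongly continuous on bounded sets. So $\pi$ is not normal on $(0,\infty)$.
\end{proof}

\appendix

\section{Standard forms}\label{sec:standard}

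Let $M$ be a von Neumann algebra with a cyclic and separating unit vector $\psi$. The closure $S$ of $x\psi\mapsto x^*\psi$ has the polar decomposition $S=J\Delta^{1/2}$. The positive cone $\mathcal{P}$ is the closure of $\{xJxJ\psi\mid x\in M\}$. Every normal state of $M$ is represented by exactly one vector in $\mathcal{P}$ \cite{Ha75}.

\subsection{Canonical implementation}

The following is proved in \cite[Section~3]{Ha75}.

\begin{theorem}\label{th:canonical}
For every automorphism $\alpha$ of $M$ there is a unique unitary $u(\alpha)$ that implements $\alpha$, commutes with $J$, and preserves $\mathcal{P}$. The map $\alpha\mapsto u(\alpha)$ is a homomorphism. It is strongly continuous for the topology of pointwise norm convergence on the predual. For a unitary $v\in M$ we have $u(\Ad v)=vJvJ$.
\end{theorem}

\subsection{Variations of a state}

Passing to the positive cone increases distances by at most a constant factor. This is a consequence of an inequality of Raggio \cite{Ra82}.

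\begin{proposition}\label{prop:raggio}
Let $\eta_1,\eta_2$ be unit vectors in a normal representation of $M$, and let $\xi_1,\xi_2\in\mathcal{P}$ represent the same states. Then $\|\xi_1-\xi_2\|\leq\sqrt2\,\|\eta_1-\eta_2\|$.
\end{proposition}

\begin{proof}
Raggio's inequality states that $|\langle\eta_1,\eta_2\rangle|^2\leq\langle\xi_1,\xi_2\rangle$. Therefore,
\begin{equation*}
\|\xi_1-\xi_2\|^2\leq2\big(1-|\langle\eta_1,\eta_2\rangle|^2\big)\leq4\big(1-|\langle\eta_1,\eta_2\rangle|\big)\leq2\|\eta_1-\eta_2\|^2.\qedhere
\end{equation*}
\end{proof}

The last lemma describes the first order variations of $\psi$ that leave its state unchanged.

\begin{lemma}\label{lem:tomita}
If $\re\langle v,x\psi\rangle=0$ for all self-adjoint $x\in M$, then $Jv\in\dom\Delta^{1/2}$ and $\Delta^{1/2}Jv=-v$.
\end{lemma}

\begin{proof}
By linearity, $\langle Sx\psi,v\rangle=-\langle v,x\psi\rangle$ for all $x\in M$. This says that $v\in\dom S^*$ and $S^*v=-v$. Since $S^*=\Delta^{1/2}J$, the claim follows.
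\end{proof}

\end{document}
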